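\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\tC}{\tilde{\mathcal C}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\be}{{\bf 1}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\BQ}{{\mathbb Q}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\Rep}{{\rm Rep}}
\newcommand{\FP}{{\rm FPdim}}
\newcommand{\Nm}{{\rm Nm}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\ft}{{\mathfrak t}}

\title{Fusion categories of rank at most 4 are spherical}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We prove that in characteristic zero every fusion category of rank at most 4 admits a spherical structure. This completes the classification of fusion categories of rank 3 and removes the pivotality assumption from the classification of Grothendieck rings in rank 4.
\end{abstract}
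\maketitle

\section{Introduction}
Throughout, fusion categories are taken over an algebraically closed field $k$ of characteristic zero, and the terminology is that of \cite{ENO}. The rank is the number of simple objects up to isomorphism. Ostrik classified the fusion categories of rank 2 in \cite{O1}, and showed in \cite{O2} that exactly 7 fusion categories of rank 3 are ribbon. There he left open whether the number of all fusion categories of rank 3 is finite, and he conjectured a list of five possible Grothendieck rings. In \cite{O4} he proved this conjecture for pivotal categories. He also showed that a non-pivotal category of rank 3 must have very large fusion coefficients, but could not exclude such categories. Recently Dong, Palcoux and Plessis \cite{DPP} found the Grothendieck rings of pivotal fusion categories of rank 4. In this note we remove the pivotality assumption from both results.

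\medskip
{\bf Main Theorem.} (i) Every fusion category of rank at most 4 admits a spherical structure.

(ii) There are exactly 15 fusion categories of rank 3.

(iii) Exactly 15 based rings of rank 4 are Grothendieck rings of fusion categories. In particular, there are only finitely many fusion categories of rank 4.
\medskip

The new assertion is (i). Its proof uses neither a computer nor any classification result. Part (ii) then follows from \cite{O2,O4,HH}, and part (iii) from the computer-assisted preprint \cite{DPP}.

We study the $S$-matrix of the Drinfeld center of the sphericalization $\tC$ of a fusion category $\cC$, using the description of the induced unit object given in \cite{O4}. Two estimates are played against each other. The first comes from the simple object of the center attached to the Frobenius--Perron dimension. It shows that the Galois conjugates of $\dim(\cC)^{-1}$ are far apart, unless $\cC$ is conjugate to a pseudo-unitary category. The second says that they are close together. It refines, for the category $\tC$, the conductor bound proved by Schopieray \cite{S} for spherical categories. The arithmetic of the quotient $\dim(\cC)/\FP(\cC)$, which is central here, was used for spherical categories of rank 4 in \cite[Section 4]{DPP}.

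It is conjectured in \cite[Conjecture 2.8]{ENO} that all fusion categories are pivotal. We do not prove this, and the first case we cannot settle is the following.

\medskip
{\bf Question.} Does every fusion category of rank 5 admit a pivotal structure?

\section{Recollections}
This section collects the known facts that we use. We fix a fusion category $\cC$ of rank $r$.

\subsection{Dimension}\label{dim}
The category $\cC$ is defined over a number field, see \cite{ENO}, so we may assume that $k=\BC$. Put
$$D=\dim(\cC),\qquad F=\FP(\cC),\qquad \eps=D/F.$$
We have $0<\eps\le 1$. If $\eps=1$, then $\cC$ is called pseudo-unitary and admits a spherical structure, see \cite[Propositions 8.21, 8.23]{ENO}. The Galois conjugate of $\cC$ by an automorphism $\sigma$ has the same Grothendieck ring and has global dimension $\sigma(D)$. It admits a spherical structure if and only if $\cC$ does.

\subsection{Sphericalization}\label{sph}
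The double dual functor defines an action of $\BZ/2\BZ$ on $\cC$. The equivariantization $\tC$ is a spherical fusion category with a forgetful tensor functor $\tC\to\cC$, see \cite[Remark 3.1, Proposition 5.14]{ENO} and \cite[Section 7.21]{EGNO}. Let $d$ be its dimension function, and let $\delta\in\tC$ be the sign representation of $\BZ/2\BZ$. We have:

(a) Every simple object of $\cC$ has two lifts $X$ and $\delta X:=\delta\otimes X$, and these lifts are all the simple objects of $\tC$. Moreover $\dim(\tC)=2D$, $\FP(\tC)=2F$ and $d(\delta)=-1$.

(b) The object $\delta$ lifts to the Drinfeld center $\cZ=\cZ(\tC)$, where $\delta\otimes\delta\cong\be$ and the braiding $c_{\delta,\delta}$ is the identity.

\subsection{Characters}\label{char}
The semisimple algebra $K(\tC)\otimes\BC$ is the product of two algebras of dimension $r$, on which $\delta$ acts by $1$ and by $-1$. Each factor has a one-dimensional representation, namely $\FP$ and $d$ respectively. So $K(\tC)$ is commutative if $r\le 4$. {\em From now on we assume that $K(\tC)$ is commutative.}

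Let $\Pi^\pm$ be the set of ring homomorphisms $\chi:K(\tC)\to\BC$ with $\chi(\delta)=\pm1$, and let $\Pi=\Pi^+\cup\Pi^-$. Each of $\Pi^\pm$ has $r$ elements and is stable under $\Gal(\bar\BQ/\BQ)$. We have $\chi(X^*)=\overline{\chi(X)}$ and $|\chi(X)|\le\FP(X)$ for all objects $X$. Put
$$f_\chi=\frac12\sum_X|\chi(X)|^2,$$
the sum being over the simple objects of $\tC$. Thus $2f_\chi$ is a formal codegree of $\tC$ in the sense of \cite{O3}. The $f_\chi$ are positive algebraic integers, $f_{\sigma\chi}=\sigma(f_\chi)$, $f_d=D$ and $f_{\FP}=F$.

By orthogonality of characters, the coefficient of $\be$ in $x\in K(\tC)$ is $[x:\be]=\sum_{\chi\in\Pi}\chi(x)/2f_\chi$. Applying this to $x(1-\delta)$ we get
\begin{equation}\label{orth}
\sum_{\phi\in\Pi^-}\frac{\phi(x)}{f_\phi}=[x:\be]-[x:\delta].
\end{equation}
In particular $\sum_{\phi\in\Pi^-}1/f_\phi=1$.

Let $L$ be the field generated by the values of $d$. It is real, and it is abelian over $\BQ$ by \cite[Corollary 8.53]{ENO}. Put $G=\Gal(L/\BQ)$ and $n=|G|$. The characters $\sigma d\in\Pi^-$, $\sigma\in G$, are distinct, so $n\le r$.

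\subsection{$S$-matrix of the center}\label{smat}
The category $\cZ$ is modular of dimension $(2D)^2$, see \cite{Mu}. Let $\tilde S$ be its $S$-matrix (see \cite{BK}), let $S=\tilde S/2D$, and let $T$ be the diagonal matrix of twists $\theta_W$. The matrices $S$ and $T$ are unitary, and $S$ is symmetric. For $W\in\cZ$, the symbols $\chi(W)$ and $[W:\be]$ refer to the underlying object of $\tC$.

By \cite[Theorems 2.5 and 2.13]{O4} there are pairwise non-isomorphic simple objects $Z_\chi\in\cZ$, $\chi\in\Pi$, with the following properties:

(a) $[Z_\chi:\be]=1$, and $[W:\be]=0$ for every other simple object $W\in\cZ$;

(b) $\theta_{Z_\chi}=1$ and $d(Z_\chi)=D/f_\chi$;

(c) $S_{W,Z_\chi}=\chi(W)/2f_\chi$ for every simple object $W\in\cZ$.

\noindent By (b), all $f_\chi$ lie in $L$. By (b) and (c),
\begin{equation}\label{entry}
S_{Z_\chi,Z_{\sigma d}}=\tfrac12\,\sigma(1/f_\chi)\qquad(\sigma\in G).
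\end{equation}
As $S$ is symmetric, we recover the following fact from \cite{O3}:

(d) $f_\chi/\sigma(f_\chi)=\chi(Z_{\sigma d})$ is an algebraic integer.

\subsection{Congruence property}\label{cong}
Put
$$\fs=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad \ft=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad h_a=\begin{pmatrix}a&0\\0&a^{-1}\end{pmatrix}.$$
Let $N$ be the order of $T$. The entries of $S$ lie in $\BQ(\zeta_N)$, and $\fs\mapsto S$, $\ft\mapsto T$ defines a representation $\rho$ of $SL_2(\BZ/N\BZ)$, see \cite[Theorems 6.7 and 7.1]{NS}. If $a$ is prime to $N$ and $\sigma_a(\zeta_N)=\zeta_N^a$, then $\rho(h_a)=\sigma_a(S)S^{-1}$, see \cite[Theorem II]{DLN}.

\subsection{Kronecker's theorem}\label{kron}
If $\mu$ is a totally positive algebraic integer which is the largest of its conjugates and $\mu<4$, then $\mu=2+2\cos(2\pi/j)$ for some $j$. In degrees 2, 3 and 4 the possible values are as follows:
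$$\begin{array}{c|c|c}
\text{degree}&j&\mu\\ \hline
2&5,\ 8,\ 10,\ 12&2.618\ldots,\ 3.414\ldots,\ 3.618\ldots,\ 3.732\ldots\\
3&7,\ 9,\ 14,\ 18&3.246\ldots,\ 3.532\ldots,\ 3.801\ldots,\ 3.879\ldots\\
4&15,\ 16,\ 20,\ 24,\ 30&>3.82
\end{array}$$

\section{Two estimates}
In this section the rank is arbitrary.

\subsection{Multiplication by $\delta$}\label{delta}
For a simple object $W\in\cZ$ put $\lambda(W)=\tilde S_{\delta,W}/d(W)$.

\medskip
{\bf Lemma.} For simple $V,W\in\cZ$ we have $\lambda(W)=\pm1$ and
$$S_{\delta V,W}=\lambda(W)S_{V,W},\qquad \theta_{\delta W}=\lambda(W)\theta_W.$$
Moreover $\lambda(Z_\chi)=\lambda(\delta Z_\chi)=\chi(\delta)$, and the objects $Z_\chi$, $\delta Z_\chi$ $(\chi\in\Pi)$ are pairwise non-isomorphic.

\medskip
{\bf Proof.} The map $V\mapsto\tilde S_{V,W}/d(W)$ is a ring homomorphism and $\delta^2=1$. This gives $\lambda(W)=\pm1$ and the first formula. We have $\theta_\delta d(\delta)={\rm Tr}(c_{\delta,\delta})=1$, so $\theta_\delta=-1$. The second formula now follows from $\tilde S_{\delta,W}=\theta_\delta^{-1}\theta_W^{-1}\theta_{\delta W}d(\delta W)$, and applying it twice gives $\lambda(\delta W)=\lambda(W)$. By \ref{smat}(b),(c) we have $\lambda(Z_\chi)=\chi(\delta)$. Finally, all $Z_\chi$ have positive dimension and all $\delta Z_\chi$ have negative dimension. \qed

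\subsection{A totally positive element}\label{pos}
Let $Y=Z_{\FP}$. For $\phi\in\Pi^-$ put $\eta_\phi=\phi(Y)$. These numbers are algebraic integers, $\eta_{\sigma\phi}=\sigma(\eta_\phi)$, and $\eta_d=\eps$.

\medskip
{\bf Proposition.} (a) Each $\eta_\phi$ is real and $\eta_\phi\ge\eps$. In particular $\eta_\phi$ is totally positive, and $\eps$ is the smallest of its conjugates.

(b) We have
$$\sum_{\phi\in\Pi^-}\frac{\eta_\phi-1}{f_\phi}=0,\qquad \sum_{\phi\in\Pi^-}\frac{(\eta_\phi-1)^2}{f_\phi}\in\BZ.$$

{\bf Proof.} Since $S_{Y,Z_\phi}=S_{Z_\phi,Y}$, we get from \ref{smat}(b),(c) that
$$\frac{\eta_\phi}{f_\phi}=\frac{\FP(Z_\phi)}{F}\ge\frac{d(Z_\phi)}{F}=\frac{\eps}{f_\phi}.$$
This proves (a). By \ref{smat}(a) and Lemma \ref{delta} we have $[Y:\be]=1$ and $[Y:\delta]=[\delta Y:\be]=0$. To get (b), apply \eqref{orth} to $x=Y-1$ and to $x=(Y-1)^2$. \qed

\subsection{Representations of $SL_2(\BZ/M\BZ)$}\label{sl2}
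The next statement is due to Schopieray, see \cite[Lemma 4.1 and the proof of Theorem 5.1]{S}. We include a short direct proof.

\medskip
{\bf Lemma.} Consider a unitary representation of $SL_2(\BZ/M\BZ)$, and let $P$ be the orthogonal projection onto the $\ft$-fixed vectors. Let $\psi$ be a character of $(\BZ/M\BZ)^\times$ of conductor $q$. If $\ft v=v$ and $h_av=\psi(a)v$ for all $a$, then $\|P\fs v\|^2\le\|v\|^2/q$.

\medskip
{\bf Proof.} Put $u_x=\left(\begin{smallmatrix}1&0\\x&1\end{smallmatrix}\right)=\fs^{-1}\ft^{-x}\fs$ and $\gamma(x)=\langle u_xv,v\rangle$. Then
$$\|P\fs v\|^2=\frac1M\sum_{x\in\BZ/M\BZ}\gamma(x).$$
If $a=1+xy$ is a unit, then $\ft^yu_x=u_{x/a}h_a\ft^{y/a}$, and hence $\gamma(x)=\psi(a)\gamma(x/a)$.

For a divisor $e$ of $M$, let $\Gamma_e$ be the sum of $\gamma(x)$ over all $x$ with $\gcd(x,M)=e$. For each such $x$, any unit $a\equiv1\bmod e$ has the form $1+xy$. So $\Gamma_e=\psi(a)\Gamma_e$ for all these $a$, and $\Gamma_e=0$ unless $q$ divides $e$. We may therefore restrict the sum to the $M/q$ multiples of $q$. Each remaining term has absolute value at most $\|v\|^2$. \qed

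\subsection{Conductor inequalities}\label{cond}
For a character $\psi$ of $G$ and $\chi\in\Pi$ put
$$\beta_\chi(\psi)=\sum_{\sigma\in G}\psi(\sigma)\,\sigma(1/f_\chi),\qquad \Sigma^\pm(\psi)=\frac1n\sum_{\chi\in\Pi^\pm}|\beta_\chi(\psi)|^2.$$
The number $|\beta_\chi(\psi)|$ depends only on the Galois orbit of $\chi$. The orbit of $d$ has $n$ elements, so $\Sigma^-(\psi)\ge|\beta_d(\psi)|^2$.

\medskip
{\bf Proposition.} Let $q$ be the conductor of $\psi$.

(a) We have $\Sigma^-(\psi)+2\Sigma^+(\psi)\le4/q$.

(b) If $q$ is odd, then $\Sigma^-(\psi)\le1/q$ and $\Sigma^+(\psi)\le1/q$.

\medskip
{\bf Proof.} By \ref{smat}(c) and Lemma \ref{delta}, an element $\sigma\in\Gal(\bar\BQ/\BQ)$ takes the rows of $S$ labeled by $Z_\chi$ and $\delta Z_\chi$ to the rows labeled by $Z_{\sigma\chi}$ and $\delta Z_{\sigma\chi}$. Since $S$ is invertible, an automorphism fixing $\zeta_N$ fixes every $\chi$. Thus $L\subset\BQ(\zeta_N)$, and we may regard $\psi$ as a character of $(\BZ/N\BZ)^\times$.

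Let $e(W)$ be the standard basis vectors of $\rho$. By the above, the unitary matrix $\rho(h_a)=\sigma_a(S)S^{-1}$ sends $e(Z_{\sigma_a\chi})$ to $e(Z_\chi)$ and $e(\delta Z_{\sigma_a\chi})$ to $e(\delta Z_\chi)$. So it multiplies both of the vectors
$$v=\sum_{\sigma\in G}\psi(\sigma)e(Z_{\sigma d}),\qquad v'=\sum_{\sigma\in G}\psi(\sigma)e(\delta Z_{\sigma d})$$
by $\psi(a)$. These vectors are orthogonal and have squared norm $n$. By Lemma \ref{delta} we have $Tv=v$, $Tv'=-v'$ and $Sv'=\Lambda Sv$, where $\Lambda$ is the diagonal matrix with entries $\lambda(W)$. By \eqref{entry} and Lemma \ref{delta}, the coordinates of $Sv$ at $Z_\chi$ and $\delta Z_\chi$ are $\frac12\beta_\chi(\psi)$ and $-\frac12\beta_\chi(\psi)$.

(a) The twist equals 1 on $Z_\chi$ for $\chi\in\Pi$ and on $\delta Z_\chi$ for $\chi\in\Pi^+$. So Lemma \ref{sl2}, applied to $v$ with $M=N$, gives
$$\frac n4\Sigma^-(\psi)+\frac n2\Sigma^+(\psi)\le\frac nq.$$

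(b) Write $N=2^jM$ with $M$ odd. Then $q$ divides $M$, and
$$SL_2(\BZ/N\BZ)=SL_2(\BZ/2^j\BZ)\times SL_2(\BZ/M\BZ).$$
Write $\fs=\fs_1\fs_2$ and $\ft=\ft_1\ft_2$ accordingly, and let $P$ be the projection onto the $\ft_2$-fixed vectors. The element $\ft_2$ is a power of $\ft^2$, so it fixes $w=v\pm v'$ and all $e(Z_\chi)$, $e(\delta Z_\chi)$. The operator $\rho(\fs_1)$ is unitary and commutes with $P$. Hence Lemma \ref{sl2} gives
$$\|PSw\|^2=\|P\rho(\fs_2)w\|^2\le 2n/q.$$
For $\chi\in\Pi^\pm$, the vector $Sw=(1\pm\Lambda)Sv$ has coordinates $\beta_\chi(\psi)$ and $-\beta_\chi(\psi)$ at $Z_\chi$ and $\delta Z_\chi$. Thus $2n\Sigma^\pm(\psi)\le2n/q$. \qed

\section{Fusion categories of small rank}
\subsection{Reduction}\label{red}
In this section $r\le4$. Replacing $\cC$ by a Galois conjugate, we arrange that $D$ is the largest of its conjugates. If $\eps=1$, then $\cC$ is pseudo-unitary. {\em So in Sections \ref{red}--\ref{quartic} we assume that $\eps<1$.} Then the algebraic integer $\eps\in L$ is irrational, and $n$ is $2$, $3$ or $4$.

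Enumerate $G=\{g_1=1,g_2,\ldots,g_n\}$ so that the numbers $p_i=g_i(1/D)$ satisfy $p_1\le\dots\le p_n$. Put
$$\eps_i=g_i(\eps),\qquad t=p_1+\dots+p_n.$$
Note that $g_i(1/F)=\eps_ip_i$. Let $R$ be the complement in $\Pi^-$ of the orbit of $d$. It has $r-n$ elements, and $t+\sum_{\phi\in R}1/f_\phi=1$. Proposition \ref{pos}(b) says that
\begin{equation}\label{balance}
\sum_{i=1}^n(\eps_i-1)p_i+\sum_{\phi\in R}\frac{\eta_\phi-1}{f_\phi}=0.
\end{equation}

{\bf Lemma.} If $f_\phi$ is rational for all $\phi\in R$, then $\sum_i\eps_ip_i\le t$.

\medskip
{\bf Proof.} On a Galois orbit in $R$ the number $f_\phi$ is constant, and the positive numbers $\eta_\phi$ have integer product. So their arithmetic mean is at least 1. Hence the second sum in \eqref{balance} is nonnegative. \qed

\medskip
Let $\Nm$ denote the norm from $L$ to $\BQ$, and put
$$\mu=\eps_2\cdots\eps_n=\Nm(\eps)/\eps.$$
This is an irrational, totally positive algebraic integer in $L$, and $\Nm(\mu)=\Nm(\eps)^{n-1}$. By Proposition \ref{pos}(a) it is the largest of its conjugates. If $n\ge3$, then $R$ has at most one element, so the Lemma applies. The inequality between the arithmetic and geometric means of $\eps_2p_2,\ldots,\eps_np_n$ then gives
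\begin{equation}\label{mu}
\mu\le\frac{1}{p_2\cdots p_n}\left(\frac t{n-1}\right)^{n-1}\qquad(n\ge3).
\end{equation}

\subsection{Quadratic fields}\label{quadratic}
Assume that $n=2$. Let $\psi$ be the nontrivial character of $G$. Its conductor $q$ is the discriminant of $L$. We have $\eps_1\eps_2\ge1$ and $\eps_1<1$, so $\eps_1+\eps_2>2$ and $\eps_2-\eps_1\ge\sqrt q$. Since $p_1\le p_2$, we get
\begin{equation}\label{cheb}
\eps_1p_1+\eps_2p_2\ge\frac{\eps_1+\eps_2}2\,t>t,\qquad
\eps_2p_2-\eps_1p_1\ge\frac{\eps_2-\eps_1}2\,t\ge\frac{t\sqrt q}2.
\end{equation}
By the first inequality and Lemma \ref{red}, some $f_\phi$ with $\phi\in R$ is irrational. So $r=4$ and $R=\{\phi,\phi'\}$, where $f=f_\phi$ and $f'=f_{\phi'}$ are conjugate in $L$ and, say, $f>f'$. An automorphism fixes $\phi$ if and only if it fixes $f$. Hence $\phi$ takes values in $L$, and $\eta=\eta_\phi$, $\eta'=\eta_{\phi'}$ are conjugate in $L$.

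Put $u=1/f+1/f'=1-t$ and $m=2+f/f'+f'/f$. By \ref{smat}(d), $m$ is an integer. We have
$$1/f'-1/f=u\sqrt{1-4/m},\qquad L=\BQ\bigl(\sqrt{m(m-4)}\bigr).$$
Let $\ell=\eta+\eta'$, so that $\ell$ is an integer and $\ell\ge2$. By \eqref{balance} and \eqref{cheb},
$$0>\frac{\eta-1}f+\frac{\eta'-1}{f'}=\frac u2\left(\ell-2-(\eta-\eta')\sqrt{1-4/m}\right).$$
Hence $\eta>\eta'$, $\ell\ge3$, and
\begin{equation}\label{ell}
1-\frac4m>\frac{(\ell-2)^2}{\ell^2-4\eta\eta'}\ge1-\frac4{\ell+2}.
\end{equation}
In particular $m\ge\ell+3\ge6$.

The second inequality in \eqref{cheb} says that $|\beta_{\FP}(\psi)|\ge t\sqrt q/2$. In particular $F$ is irrational, so the orbit of $\FP$ has at least two elements. Therefore
\begin{equation}\label{sigmas}
\Sigma^+(\psi)\ge\beta_{\FP}(\psi)^2\ge\frac{qt^2}4,\qquad \Sigma^-(\psi)\ge u^2\left(1-\frac4m\right).
\end{equation}

{\bf Case 1.} $q$ is even. Then $\ell$ is even, so $\ell\ge4$ and $m\ge7$. The Cauchy--Schwarz inequality, \eqref{sigmas} and Proposition \ref{cond}(a) give
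$$1=(u+t)^2\le\left(u^2\,\frac{m-4}m+\frac{qt^2}2\right)\left(\frac m{m-4}+\frac2q\right)\le\frac4q\left(\frac m{m-4}+\frac2q\right).$$
For $q\ge12$ the right-hand side is at most $5/6$. So $q=8$, and then the inequality gives $m\le9$. Since $L=\BQ(\sqrt2)$, we have $m=8$. Hence $\ell=4$ and $\eta=2+\sqrt2$. Now the first inequality in \eqref{ell} reads $1/2>1/2$, a contradiction.

\medskip
{\bf Case 2.} $q$ is odd. By \eqref{sigmas} and Proposition \ref{cond}(b),
$$t\le2/q,\qquad u^2(1-4/m)\le1/q.$$
If $q\ge13$, then $u^2(1-4/m)\ge\frac13(11/13)^2>1/13$, which is impossible. So $q=5$. The values $m=6,7,8$ do not give the field $\BQ(\sqrt5)$, so $m\ge9$ and $u\le3/5$.

Since $t\le2/5$ and $t+u=1$, all these estimates are equalities, and so is the second chain in \eqref{cheb}. Thus $t=2/5$, $m=9$, $p_1=p_2$ and $\eps_2-\eps_1=\sqrt5$. As $0<\eps<1$, this gives
$$D=5,\qquad \eps=\frac{3-\sqrt5}2,\qquad F=\frac{5(3+\sqrt5)}2=f.$$

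The character $\phi$ is real, $|\phi(X)|\le\FP(X)$, and $f_\phi=F$. Hence $\phi(X)=\omega(X)\FP(X)$ with $\omega(X)=\pm1$ for every simple $X\in\tC$. Comparing $\phi(X\otimes X')$ with $\FP(X\otimes X')$, we see that $\omega(X'')=\omega(X)\omega(X')$ for every simple summand $X''$ of $X\otimes X'$. So the simple objects with $\omega=1$ span a fusion subcategory of $\tC$. Since $\omega(\delta)=-1$, this subcategory contains exactly one lift of each simple object of $\cC$. The forgetful functor therefore identifies it with $\cC$, and $\cC$ inherits a spherical structure. We have obtained

\medskip
{\bf Proposition.} If $\eps<1$ and $n=2$, then $r=4$, $D=5$, and $\cC$ admits a spherical structure.

\subsection{Cubic fields}\label{cubic}
Assume that $n=3$. Let $\psi$ be a nontrivial character of $G$. Its conductor $q$ is odd and $q\ge7$. If $R$ is empty, then $t=1$. Otherwise $R=\{\phi\}$ and $t=1-1/f_\phi$, where $f_\phi\ge2$ is an integer. Put $s=|\beta_d(\psi)|/t$. By Proposition \ref{cond}(b) we have $s\le1/(t\sqrt q)$. So $s\le2/3$, except possibly when $t=1/2$ and $q=7$, in which case $s\le2/\sqrt7$.

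Write $p_i=\frac t3(1+e_i)$. Then $\sum e_i=0$, and $\sum e_i^2=6s^2$ by Parseval's identity. Hence $e_2e_3=e_1^2-3s^2$ and
$$0\le(e_2-e_1)(e_3-e_1)=3(e_1^2-s^2).$$
Thus $e_1\le-s$, and $(1+e_2)(1+e_3)=1-e_1+e_1^2-3s^2\ge1+s-2s^2$. By \eqref{mu},
$$\mu\le\frac9{4(1+s-2s^2)}.$$

{\bf Case 1.} $s\le2/3$. Then $\mu\le81/28<3$. Since $\mu$ has degree 3, this contradicts \ref{kron}.

\medskip
{\bf Case 2.} $t=1/2$, $q=7$ and $s\le2/\sqrt7$. Then $\mu<3.68$ and $\mu\in\BQ(\zeta_7)$, so $\mu=2+2\cos(2\pi/7)$ by \ref{kron}. This is a unit, so $\Nm(\eps)=1$ and $\eps=1/\mu$. Thus
$$\eps_1=0.3079\ldots,\qquad\{\eps_2,\eps_3\}=\{0.6431\ldots,\ 5.0489\ldots\}.$$
Here $f_\phi=2$, and \eqref{balance} gives $1-\eta_\phi/2=\sum\eps_ip_i>0$. So the positive integer $\eta_\phi$ equals 1. Proposition \ref{pos}(b) now yields
$$\sum p_i=\tfrac12,\qquad\sum(\eps_i-1)p_i=0,\qquad\sum(\eps_i-1)^2p_i\ge1,$$
the last sum being a positive integer. Expanding $(\eps_i-\eps_2)(\eps_i-\eps_3)$ in powers of $\eps_i-1$, we get
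$$(\eps_1-\eps_2)(\eps_1-\eps_3)p_1=\sum_i(\eps_i-\eps_2)(\eps_i-\eps_3)p_i\ge1+\tfrac12(1-\eps_2)(1-\eps_3)>0.277.$$
Since $0<(\eps_1-\eps_2)(\eps_1-\eps_3)<1.59$, it follows that $p_1>0.17$. But $p_1\le t/3=1/6$, a contradiction. We have obtained

\medskip
{\bf Proposition.} If $\eps<1$, then $n\ne3$.

\subsection{Quartic fields}\label{quartic}
Assume that $n=4$. Then $R$ is empty and $\sum p_i=\sum\eps_ip_i=1$. The three ways of splitting the $p_i$ into two pairs give the numbers
$$a=p_3+p_4-p_1-p_2,\qquad b=p_2+p_4-p_1-p_3,\qquad c=p_1+p_4-p_2-p_3.$$
They satisfy $a\ge b\ge|c|$. Put
$$\Delta=64p_2p_3p_4=(1-a+b-c)(1+a-b-c)(1+a+b+c).$$
By \eqref{mu} we have $\mu\le64/(27\Delta)$. We first bound $a$ and $|c|$, and then $\Delta$.

Let $\psi$ be a nontrivial character of $G$, of conductor $q$. By Proposition \ref{cond}, $|\beta_d(\psi)|^2\le4/q$, and $|\beta_d(\psi)|^2\le1/q$ if $q$ is odd. Recall that $L$ is real.
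\begin{itemize}
\item If $\psi$ has order 2, then $q\in\{5,8,12,13,17,21,24,\ldots\}$. So $|\beta_d(\psi)|^2\le1/2$, and $|\beta_d(\psi)|^2\le1/6$ unless $q\in\{5,8,12\}$.
\item If $\psi$ has order 4, then $q\in\{15,16,17,20\}$ or $q\ge24$. So $|\beta_d(\psi)|^2\le1/6$ unless $q\in\{16,20\}$. In these two cases $L$ is the real subfield $L_q$ of $\BQ(\zeta_q)$.
\end{itemize}

If $G=(\BZ/2\BZ)^2$, then $a,b,|c|$ are the three numbers $|\beta_d(\psi)|$, $\psi\ne1$. The three conductors are distinct and cannot be $5,8,12$, since $\sqrt5,\sqrt2,\sqrt3$ generate a field of degree 8. If $G=\BZ/4\BZ$ and $\psi$ has order 4, then one of $a,b,|c|$ equals $|\beta_d(\psi^2)|$, and the squares of the other two add up to $2|\beta_d(\psi)|^2$. For $L=L_{20}$ the character $\psi^2$ has conductor 5. In all cases we obtain $a\le a_0$ and $|c|\le c_0$, with $a_0,c_0$ as in the following table. Its last two columns are justified below.
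$$\begin{array}{c|c|c|c|c}
L&a_0&c_0&\Delta&\mu\\ \hline
\ne L_{16},L_{20}&1/\sqrt2&1/\sqrt6&>0.65&<3.65\\
L_{20}&\sqrt{2/5}&1/\sqrt5&>0.65&<3.65\\
L_{16}&1/\sqrt2&1/2&>0.5606&<4.23
\end{array}$$

Regard $\Delta=(1-a+b-c)((1+a)^2-(b+c)^2)$ as a function of $(a,b,c)$. If $-b\le c<0$, then replacing $c$ by $0$ decreases both positive factors. So it is enough to minimize $\Delta$ on the polytope $0\le c\le b\le a\le a_0$, $c\le c_0$. There the three linear factors of $\Delta$ are positive, so $\log\Delta$ is concave and the minimum is attained at a vertex. The vertices are
$$(0,0,0),\quad(a_0,a_0,0),\quad(c_0,c_0,c_0),\quad(a_0,a_0,c_0),\quad(a_0,0,0),\quad(a_0,c_0,c_0).$$
At the first two $\Delta\ge1$. At the next two $\Delta\ge(1-c_0)^2(1+3c_0)$. At the last two $\Delta\ge(1-a_0)((1+a_0)^2-4c_0^2)$. Evaluating these expressions gives the bounds in the table.

Recall that $\mu$ is irrational and that $\Nm(\mu)=\Nm(\eps)^3$ is a cube.

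\medskip
{\bf Case 1.} $L\ne L_{16}$. By \ref{kron}, $\mu$ is $(3+\sqrt5)/2$, $2+\sqrt2$ or $(5+\sqrt5)/2$. The norms of these numbers from $L$ are $1$, $4$ and $25$. So $\mu=(3+\sqrt5)/2$ and $\eps=(3-\sqrt5)/2$. Two of the $\eps_i$, including $\eps_1$, equal $(3-\sqrt5)/2$, and the other two equal $(3+\sqrt5)/2$. The equation $\sum\eps_ip_i=1$ becomes
$$\sum_{\eps_i<1}p_i-\sum_{\eps_i>1}p_i=\frac1{\sqrt5}.$$
The left-hand side is one of $-a$, $-b$, $c$, so $c=1/\sqrt5$. By the table, $L=L_{20}$.

The splitting which defines $c$ is then the one given by the quadratic character of $G$, and therefore $a^2+b^2\le2/5$. Together with $a\ge b\ge c$ this forces $a=b=c$, that is, $p_1=p_2=p_3<p_4$. This is impossible, because every conjugate of $1/D$ occurs equally often among the $p_i$.

\medskip
{\bf Case 2.} $L=L_{16}$. The ring of integers of $L$ has the basis $1,\xi_1,\xi_2,\xi_3$, where $\xi_j=2\cos(j\pi/8)$. Write $\mu-2=m_0+\sum m_j\xi_j$. The mean of the squares of its conjugates is $m_0^2+2\sum m_j^2$. These conjugates lie between $-2$ and $2.23$, so $m_0^2+2\sum m_j^2\le4$. Thus $\mu-2$ has one of the forms $\pm\xi_j$, $\pm1\pm\xi_j$, or $\pm\xi_i\pm\xi_j$ with $i\ne j$.

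A number of the second or third form has a conjugate of absolute value at least $1+\sqrt2$ or $\xi_1+\xi_3$ respectively. Both bounds exceed $2.23$. So $\mu=2\pm\xi_j$. Its norm is 2 or 4, which is not a cube. We have obtained

\medskip
{\bf Proposition.} If $\eps<1$, then $n\ne4$.

\subsection{Conclusion}\label{concl}
Combining \ref{dim} and \ref{red} with Propositions \ref{quadratic}, \ref{cubic} and \ref{quartic}, we get

\medskip
{\bf Theorem.} Every fusion category $\cC$ of rank at most 4 admits a spherical structure. Moreover, some Galois conjugate of $\cC$ is pseudo-unitary, unless $\cC$ has rank 4 and $\dim(\cC)=5$.

\medskip
{\bf Remark.} The exception does occur. The Deligne product of the Fibonacci category with its Galois conjugate has rank 4, global dimension 5 and Frobenius--Perron dimension $5(3+\sqrt5)/2$.

\section{Identification of tensor categories}
Theorem \ref{concl} is part (i) of the Main Theorem. In this section we deduce parts (ii) and (iii).

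\subsection{Rank 3}\label{three}
Let $K_j$ be the based ring with basis $1,X,Y$ and multiplication
$$X^2=1,\qquad XY=YX=Y,\qquad Y^2=1+X+jY.$$
Let $K'$ be the based ring with the same basis and multiplication
$$X^2=1+X+Y,\qquad XY=YX=X+Y,\qquad Y^2=1+X.$$
In the notation of \cite{O2} these are $K(0,1,0,j)$ and $K(1,1,1,0)$.

By \cite[Theorem 1.1]{O4}, the Grothendieck ring of a pivotal fusion category of rank 3 is one of $\BZ[\BZ/3\BZ]$, $K_0$, $K_1$, $K_2$, $K'$. By Theorem \ref{concl} this holds for every fusion category of rank 3, as conjectured in \cite[Section 4.5]{O2}. The categories with these Grothendieck rings are listed in \cite{HH} for $K_2$, and in \cite[Section 4]{O2} for the other four rings. This gives

\medskip
{\bf Theorem.} Up to tensor equivalence there are exactly 15 fusion categories of rank 3:
\begin{itemize}
\item three pointed categories with group $\BZ/3\BZ$;
\item two Ising categories, with ring $K_0$;
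\item $\Rep(S_3)$ and two twisted versions of it, with ring $K_1$;
\item four Galois conjugate categories of type $E_6$, with ring $K_2$;
\item the three Galois conjugates of $\Rep(\widehat{so}(3)_5)$, with ring $K'$.
\end{itemize}

{\bf Remark.} A braided category with a spherical structure is ribbon. So every braided fusion category of rank at most 4 is ribbon, and the 7 categories of \cite{O2} are all the fusion categories of rank 3 which admit a braiding.

\subsection{Rank 4}
By \cite[Theorem 1.1]{DPP}, the Grothendieck rings of pivotal fusion categories of rank 4 are exactly the 15 rings of \cite[Table 1]{DPP}, and each of them has a unitary categorification. A based ring has only finitely many categorifications, by Ocneanu rigidity \cite[Theorem 2.28]{ENO}. So Theorem \ref{concl} implies

\medskip
{\bf Theorem.} A based ring of rank 4 is the Grothendieck ring of a fusion category if and only if it is one of the 15 rings of \cite[Table 1]{DPP}. Up to tensor equivalence there are only finitely many fusion categories of rank 4.

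\medskip
This completes the proof of the Main Theorem.

\end{document}
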